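\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=5.65in,height=7.85in,centering]{geometry}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\newcommand{\K}{\mathbb{K}}
\newcommand{\abs}[1]{\left|#1\right|}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\title[Matroids representable over $\GF(q^2)$ and $\GF(q^3)$]
{The maximum size of a matroid representable over $\GF(q^2)$ and $\GF(q^3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
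We show that a simple matroid of rank $r$ which is representable over both
$\GF(q^2)$ and $\GF(q^3)$ has at most $1+q^2+q^3+\cdots+q^r$ elements. The
bound is attained for every prime power $q$ and every $r$. Nelson proved it
for all sufficiently large $r$, and we remove the restriction on the rank. One
consequence is the exact growth rate function of the $\GF(q)$-regular
matroids. Representability enters the proof only through the signs of
characteristic polynomials: the bound holds for every simple matroid whose
minors have characteristic polynomials that are nonnegative at $q^2$ and $q^3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a matroid on a finite set $E$, with rank function $\rk$, and write
$\abs{M}:=\abs{E}$. The \emph{growth rate function} of a class of matroids
assigns to $r$ the largest value of $\abs{M}$ for a simple matroid $M$ of rank
$r$ in the class. For an integer $q\geq2$, put $f(0):=0$, $f(1):=1$, and
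\[
f(r):=1+q^2+q^3+\cdots+q^r=\frac{q^{r+1}-1}{q-1}-q\qquad(r\geq2).
\]

A basic problem of extremal matroid theory is to find the growth rate function
of the matroids representable over two given fields: see \cite{K93} for a
survey. For $\GF(2)$ and $\GF(3)$ these are the regular matroids, and the
answer is Heller's bound $\binom{r+1}{2}$ \cite{He}. Other pairs containing
$\GF(3)$ were treated by Kung \cite{K90} and by Oxley, Vertigan and Whittle
\cite{OVW}. In those cases the growth is quadratic. If the two fields have the
same characteristic, then the class contains the projective geometries over
their common subfield, and the growth is exponential. The closest earlier
result to ours is the following theorem of Nelson.

\begin{theorem}[\cite{N}]\label{thm:nelson}
For each prime power $q$ there is an integer $r_q$ with the following
property. If $j\geq3$ is odd, then the growth rate function of the matroids
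representable over both $\GF(q^2)$ and $\GF(q^j)$ equals $f(r)$ for all
$r\geq r_q$.
\end{theorem}

The proof depends on finding a large projective geometry as a minor, so it
does not apply in small rank. It leaves open whether the restriction on $r$ is
needed. The question arises already for the \emph{$\GF(q)$-regular} matroids
of Nelson and van Zwam \cite{NZ}, which are those representable over every
proper extension field of $\GF(q)$. Exceptions in small rank do occur for other
pairs of fields: for $\GF(3)$ and $\GF(4)$, the affine plane $\AG(2,3)$ is one
\cite{OVW}. Our main result is that there are none for $\GF(q^2)$ and
$\GF(q^3)$.

\begin{theorem}\label{thm:main}
Let $q$ be a prime power, and let $M$ be a simple matroid of rank $r$ which is
representable over both $\GF(q^2)$ and $\GF(q^3)$. Then $\abs{M}\leq f(r)$.
For every $r$, equality holds for some $\GF(q)$-regular matroid.
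\end{theorem}

\begin{cor}\label{cor:regular}
The growth rate function of the $\GF(q)$-regular matroids is $f(r)$, for every
prime power $q$ and every rank $r$.
\end{cor}

For example, the largest simple matroids of rank $r\geq1$ that are
representable over $\GF(4)$ and $\GF(8)$ have $2^{r+1}-3$ elements. We do not
treat the exponents $j\geq5$ of Theorem~\ref{thm:nelson}, and we do not
classify the matroids for which equality holds.

\subsection*{Characteristic polynomials}
Our argument is numerical, and it applies to matroids that need not be
representable. If $M$ has rank $r$ and no loops, its \emph{characteristic
polynomial} is
\[
\chi_M(t):=\sum_F\mu(\emptyset,F)\,t^{r-\rk F},
\]
where $F$ runs over the lattice of flats and $\mu$ is the M\"obius function. If
$M$ has a loop, then $\chi_M:=0$.

\begin{define}\label{def:nonneg}
A matroid $M$ is \emph{nonnegative at $x$} if $\chi_N(x)\geq0$ for every minor
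$N$ of $M$.
\end{define}

Every $\GF(q)$-representable matroid is nonnegative at $q$. A matroid that is
nonnegative at $q$ has no $(q+2)$-point line as a minor. If it is simple of
rank $r$, it therefore has at most $1+q+\cdots+q^{r-1}$ elements, by a theorem
of Kung \cite{K93}. We obtain Theorem~\ref{thm:main} from the following
analogue.

\begin{theorem}\label{thm:sign}
Let $q\geq2$ be an integer. If a simple matroid $M$ of rank $r$ is nonnegative
at $q^2$ and at $q^3$, then $\abs{M}\leq f(r)$.
\end{theorem}

\subsection*{Exponents}
The shape of the bound is explained by logarithmic derivations. Regard a
representation of $M$ as an arrangement of hyperplanes in $\K^r$. The
determinant of $r$ logarithmic derivations is divisible by the defining
polynomial \cite[Ch.~4]{OT}. So if they are homogeneous and independent, their
degrees add up to at least $\abs{M}$. The Euler derivation has degree $1$, and
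over $\GF(q^j)$ the Frobenius derivation $\sum_i z_i^{q^j}\partial_{z_i}$ is
logarithmic of degree $q^j$ (see \cite{Y,Z}). The degrees $1,q^2,\ldots,q^r$
add up to $f(r)$.

This is not a proof, because the Frobenius derivations belong to different
representations. A derivation of a given degree may exist for one
representation and not for another \cite{Z}, even when the field is fixed and
one of the two arrangements is free \cite{T}. The same reasoning would bound
the size of $\AG(2,3)$ by $1+3+4=8$. What the representations do share is
$\chi_M$, and $f(r)-\abs{M}$ is the divided difference of $\chi_M$ at
$1,q^2,\ldots,q^r$. This is an alternating sum of nonnegative terms, and it is
an integer. Our task is to show that, in a minimal counterexample, the terms
with a negative sign would add up to less than $1$.

In \S\ref{sec:contractions} we collect the identities that relate the
contractions of $M$. In \S\ref{sec:differences} we use them to bound the value
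at each $q^j$ in terms of the values at lower powers of $q$
(Proposition~\ref{prop:key}). The proofs are completed in \S\ref{sec:bound}.

\section{Contractions and nonnegativity}\label{sec:contractions}

In this section $M$ is a loopless matroid of rank $r$, and sums over $F$ run
over its flats. Recall that $\chi_M$ is monic of degree $r$, and that
$\chi_M(1)=0$ if $r\geq1$. If $M$ is simple, the coefficient of $t^{r-1}$ is
$-\abs{M}$. For a flat $F$, the contraction $M/F$ is loopless, and its lattice
of flats is the interval $[F,E]$. By M\"obius inversion, every flat $G$
satisfies
\begin{equation}\label{eq:mobius}
\sum_{F\supseteq G}\chi_{M/F}(t)=t^{r-\rk G}.
\end{equation}

First we show that two fields give information at all the powers of $q$ that
we need.

\begin{lemma}\label{lem:product}~
\begin{itemize}
\item[(1)] If $M$ is representable over $\GF(Q)$, then it is nonnegative at $Q$.
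\item[(2)] If $M$ is nonnegative at $x>0$ and at $y>0$, then it is nonnegative
at $xy$.
\end{itemize}
In particular, if $M$ is nonnegative at $q^2$ and $q^3$, then it is nonnegative
at $q^j$ for all $j\geq2$.
\end{lemma}

\begin{proof}
Let $N$ be a loopless minor of $M$, of rank $k$. In case (1), $N$ is
represented by an arrangement of hyperplanes in $\GF(Q)^k$. By the Critical
Theorem of Crapo and Rota \cite{CR}, the number of vectors on none of the
hyperplanes is $\chi_N(Q)$.

For (2) we use Kung's multiplication identity \cite{K04}, in which $F$ runs
over the flats of $N$:
\[
\chi_N(xy)=\sum_F\chi_{N/F}(x)\,y^{k-\rk F}\,\chi_{N|F}(y).
\]
To check it, substitute
$y^{k-\rk F}\chi_{N|F}(y)=\sum_{G\subseteq F}\mu(\emptyset,G)y^{k-\rk G}$ and
sum over $F$ by means of \eqref{eq:mobius}. Every term on the right is
nonnegative, which proves (2). The last assertion follows because every
integer $j\geq2$ is a sum of twos and threes.
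\end{proof}

Next we weight the flats according to their size. For integers $s\geq1$ and
$k\geq0$, let
\[
w_s(k):=\Big(1-\frac ks\Big)\Big(1-\frac k{s+1}\Big)
=1-\frac{2k}{s+1}+\frac{k(k-1)}{s(s+1)}.
\]
No integer lies strictly between $s$ and $s+1$, so $w_s(k)\geq0$. Moreover
$w_s(0)=1$, and
\begin{equation}\label{eq:monotone}
w_s(k)\leq w_{s'}(k)\qquad\text{if }k\leq s\leq s'.
\end{equation}

\begin{lemma}\label{lem:moments}
If $M$ is simple, with $n$ elements and rank $r\geq2$, then
\[
\sum_F w_s(\abs{F})\,\chi_{M/F}(t)
=t^r-\frac{2n}{s+1}\,t^{r-1}+\frac{n(n-1)}{s(s+1)}\,t^{r-2}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:mobius} to the empty flat, to each element, and to the flat
spanned by each ordered pair of distinct elements. This gives
\begin{gather*}
\sum_F\chi_{M/F}(t)=t^r,\qquad
\sum_F\abs{F}\,\chi_{M/F}(t)=nt^{r-1},\\
\sum_F\abs{F}(\abs{F}-1)\,\chi_{M/F}(t)=n(n-1)t^{r-2}.
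\end{gather*}
Now use the second expression for $w_s$.
\end{proof}

\begin{rem}
When $t$ is the order of a field over which $M$ is represented, these are the
equations of the variance method in finite geometry: see, e.g., \cite{BT}. We
will use them as polynomial identities, which allows us to combine several
values of $t$ and cancel the flats of large rank.
\end{rem}

\section{Divided differences}\label{sec:differences}

In this section we prove the inequality on which Theorem~\ref{thm:sign} rests.
Fix integers $q\geq2$ and $r\geq3$. Put
\[
x_1:=1,\qquad x_j:=q^j\quad(j\geq2),\qquad s_i:=1+q+\cdots+q^i\quad(i\geq1).
\]
Thus $f(i)=x_1+\cdots+x_i=s_i-q$ for $i\geq1$.

\begin{define}
The \emph{divided difference} of a polynomial $g(t)$ at $x_1,\ldots,x_j$ is
\[
\Lambda_j(g):=\sum_{l=1}^j g(x_l)
\prod_{\substack{1\leq m\leq j\\ m\neq l}}\frac1{x_l-x_m}.
\]
\end{define}

Let $h_k$ be the complete homogeneous symmetric polynomial of degree $k$, with
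$h_0=1$ and $h_k=0$ for $k<0$. We recall the classical formula
\begin{equation}\label{eq:powers}
\Lambda_j(t^d)=h_{d-j+1}(x_1,\ldots,x_j)\qquad(d\geq0),
\end{equation}
which follows by expanding $z^{j-1}/\prod_{l\leq j}(1-x_lz)$ in partial
fractions. For an integer $n$ and $1\leq i\leq r-2$, define
\begin{equation}\label{eq:sigma}
\sigma_i(n):=h_{i+1}-\frac{2n}{s_i+1}\,h_i
+\frac{n(n-1)}{s_i(s_i+1)}\,h_{i-1},
\end{equation}
where each $h_k$ is evaluated at $x_1,\ldots,x_{r-i}$. For $0\leq i\leq r-2$,
define
\[
D_i:=\prod_{m=r-i+1}^r(q^m-q^{m-1})=(q-1)^i\prod_{l=1}^iq^{r-l}.
\]
Finally, let $\varphi_0:=1$ and
\begin{equation}\label{eq:phi}
\varphi_l:=\sum_{\substack{1\leq k\leq l\\ k\text{ odd}}}\varphi_{l-k}
\qquad(l\geq1).
\end{equation}
Then $\varphi_1=\varphi_2=1$ and $\varphi_l=\varphi_{l-1}+\varphi_{l-2}$ for
$l\geq3$. In particular, $\varphi_l\leq2^{l-2}$ for $l\geq2$.

\begin{prop}\label{prop:key}
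Let $M$ be a simple matroid of rank $r$ with $n$ elements, which is nonnegative
at $q^2$ and $q^3$. Suppose that $\abs{F}\leq f(\rk F)$ for every flat $F$ of
rank at most $r-2$. Then
\[
n-f(r)\leq\sum_{i=1}^{r-2}\varphi_i\,\frac{\sigma_i(n)}{D_i}.
\]
\end{prop}

\begin{proof}
For a flat $F$ and $0\leq i\leq r-2$, put
\[
a_i(F):=\frac{\chi_{M/F}(x_{r-i})}{D_i\prod_{m<r-i}(x_{r-i}-x_m)},
\]
and put $a_i(F):=0$ for $i>r-2$. These numbers are nonnegative by
Lemma~\ref{lem:product}.

Let $F\neq E$, let $0\leq i\leq r-2$, and write $j=r-i$. In the sum that
defines $\Lambda_j(\chi_{M/F})$, the term $l=1$ vanishes, since
$\chi_{M/F}(1)=0$. The term $l=j-k\geq2$ equals
\[
(-1)^k\,D_i\,a_{i+k}(F)\prod_{m=l+1}^j\frac{q^m-q^{m-1}}{q^m-q^l}.
\]
The product lies in $(0,1]$, and it is $1$ for $k=0$. Hence
\begin{equation}\label{eq:lower}
\frac{\Lambda_{r-i}(\chi_{M/F})}{D_i}\geq a_i(F)-\sum_{k\text{ odd}}a_{i+k}(F),
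\end{equation}
where, here and below, $k$ runs over the positive odd integers. Define
\[
\eta_i:=\sum_{\rk F\leq i}w_{s_i}(\abs{F})\,a_i(F)\qquad(i\geq1).
\]
Then $\eta_i\geq a_i(\emptyset)$, and $\eta_i=0$ for $i>r-2$.

Since $\chi_M=t^r-nt^{r-1}+\cdots$, formula \eqref{eq:powers} gives
$\Lambda_r(\chi_M)=f(r)-n$. So \eqref{eq:lower}, with $i=0$ and $F=\emptyset$,
implies
\begin{equation}\label{eq:top}
n-f(r)\leq\sum_{k\text{ odd}}\eta_k.
\end{equation}

Now let $1\leq i\leq r-2$. Apply $\Lambda_{r-i}$ to the identity of
Lemma~\ref{lem:moments}, with $s=s_i$. By \eqref{eq:powers}, the right side
becomes $\sigma_i(n)$. On the left, $\chi_{M/F}$ is monic of degree $r-\rk F$.
Thus a flat of rank greater than $i+1$ contributes $0$, and a flat of rank
$i+1$ contributes $w_{s_i}(\abs{F})\geq0$. It follows that
\[
\sum_{\rk F\leq i}w_{s_i}(\abs{F})\,\Lambda_{r-i}(\chi_{M/F})\leq\sigma_i(n).
\]
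Each flat in this sum has $\abs{F}\leq f(i)\leq s_i$ by hypothesis, so
$w_{s_i}(\abs{F})\leq w_{s_{i+k}}(\abs{F})$ by \eqref{eq:monotone}. Dividing by
$D_i$ and using \eqref{eq:lower}, we obtain
\begin{equation}\label{eq:step}
\eta_i\leq\frac{\sigma_i(n)}{D_i}+\sum_{k\text{ odd}}\eta_{i+k}.
\end{equation}

Multiply \eqref{eq:step} by $\varphi_i$, sum over $1\leq i\leq r-2$, and add
\eqref{eq:top}. By \eqref{eq:phi}, each $\eta_l$ with $1\leq l\leq r-2$ has
coefficient $\varphi_l$ on both sides. Cancelling these terms completes the
proof.
\end{proof}

The three terms of $\sigma_i(n)$ almost cancel when $n$ is close to $f(r)$. As
a result, we get a bound that does not depend on $r$.

\begin{lemma}\label{lem:sigma}
Let $n=f(r)+1$ and $1\leq i\leq r-2$. Then $\sigma_i(n)/D_i\leq\tau_i$, where
\[
\tau_i:=\frac{q^i\big(q^2-\frac{2}{q^i-1}\big)}
{s_i(s_i+1)(q-1)^i\prod_{l=1}^{i-1}(q^l-1)}.
\]
\end{lemma}

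\begin{proof}
Write $j=r-i$, $s=s_i$ and $S=s_r$, so that $n=S-q+1$. Let
\[
g_k:=h_k(1,q,q^2,\ldots,q^j)=\prod_{l=1}^k\frac{q^{j+l}-1}{q^l-1}
\qquad(k\geq0),
\]
where the equality is the $q$-binomial theorem, and let $g_{-1}:=0$. Removing
the variable $q$ multiplies the generating function by $1-qz$. Therefore
$h_k(x_1,\ldots,x_j)=g_k-qg_{k-1}$. Put
\[
\rho:=\frac{q^r-1}{q^i-1}=\frac{S-1}{s-1}.
\]
From the product formula,
\[
\frac{g_{i+1}}{g_{i-1}}=\frac{S\rho}{s},\qquad
\frac{g_i}{g_{i-1}}=\rho,\qquad
\frac{g_{i-2}}{g_{i-1}}=\frac{q^{i-1}-1}{q^{r-1}-1}=\frac{s-1-q}{n-2}.
\]
Substituting in \eqref{eq:sigma} gives $s(s+1)\sigma_i(n)=g_{i-1}(A-qB)$, where
\begin{align*}
A&=(s+1)S\rho-2sn\rho+n(n-1),\\
B&=s(s+1)\rho-2sn+\frac{n(n-1)}{n-2}\,(s-1-q).
\end{align*}
Since $s\rho=S-1+\rho$ and $S-n=q-1$, we have
\[
A=2(S-n)\rho+(S-n)(S-n-1)=2(q-1)\rho+(q-1)(q-2).
\]
Next, $s(s+1)\rho=(s+2)(S-1)+2\rho$. Also $n(n-1)/(n-2)\geq n+1$ and
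$s-1-q\geq0$. Hence
\begin{align*}
B&\geq2\rho+(s+2)(S-1)-2sn+(n+1)(s-1-q)\\
&=2\rho-(q-1)(S-s)+q^2-q-4\\
&=2\rho-q^{r+1}+q^{i+1}+q^2-q-4.
\end{align*}
Combining the two, we find that
\[
A-qB\leq q^{r+2}-2\rho-\big(q^{i+2}+q^3-2q^2-q-2\big).
\]
The expression in parentheses is at least $2q^3-2q^2-q-2\geq4$, and
$2\rho\geq 2q^r/(q^i-1)-2$. So
\[
A-qB\leq q^r\Big(q^2-\frac2{q^i-1}\Big),
\]
and the right side is positive. Finally,
$g_{i-1}\leq\prod_{l=1}^{i-1}\frac{q^{r-l}}{q^l-1}$, so that
\[
\frac{q^r\,g_{i-1}}{D_i}\leq\frac{q^i}{(q-1)^i\prod_{l=1}^{i-1}(q^l-1)}.
\]
The claim follows from the last two inequalities.
\end{proof}

\begin{lemma}\label{lem:sum}
For every integer $q\geq2$, we have $\sum_{i\geq1}\varphi_i\tau_i<1$.
\end{lemma}

\begin{proof}
We have $0<\tau_i<u_i$, where
\[
u_i:=\frac{q^{i+2}}{s_i(s_i+1)(q-1)^i\prod_{l=1}^{i-1}(q^l-1)}.
\]
From $s_{i+1}=qs_i+1$ we get $s_{i+1}>qs_i$ and $s_{i+1}+1\geq2(s_i+1)$. Thus,
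for $i\geq2$,
\[
\frac{u_{i+1}}{u_i}<\frac1{2(q-1)(q^i-1)}\leq\frac16.
\]
Since $\varphi_i\leq2^{i-2}$ for $i\geq2$, it follows that
\[
\sum_{i\geq1}\varphi_i\tau_i\leq\tau_1+u_2\sum_{k\geq0}3^{-k}
=\tau_1+\frac32u_2.
\]
For $q=2$ we have $\tau_1=1/3$ and $u_2=2/7$, and the right side is $16/21$.
For $q\geq3$,
\[
1-\tau_1>1-u_1=\frac{2q^2-q-2}{(q^2-1)(q+2)}\geq\frac{3}{2(q+2)},
\]
while $s_2>q^2$ gives $u_2<(q-1)^{-3}<(q+2)^{-1}$. So the right side is again
less than $1$.
\end{proof}

\section{The bound and its sharpness}\label{sec:bound}

We are now ready to prove the results of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
The cases $r\leq1$ are trivial. If $r=2$, then
\[
0\leq\chi_M(q^2)=(q^2-1)(q^2+1-\abs{M}),
\]
so $\abs{M}\leq f(2)$.

Let $r\geq3$, assume the theorem in all smaller ranks, and suppose that
$\abs{M}>f(r)$. By deleting elements outside a fixed basis, we may assume that
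$\abs{M}=f(r)+1$. The hypotheses pass to restrictions, so by induction every
proper flat $F$ satisfies $\abs{F}\leq f(\rk F)$. Proposition~\ref{prop:key}
and Lemmas~\ref{lem:sigma} and \ref{lem:sum} now give
\[
1\leq\sum_{i=1}^{r-2}\varphi_i\,\frac{\sigma_i(f(r)+1)}{D_i}
\leq\sum_{i\geq1}\varphi_i\tau_i<1,
\]
a contradiction.
\end{proof}

For sharpness we use the matroids that appear in \cite{N,NZ}. We include the
short verification.

\begin{prop}\label{prop:sharp}
Let $q$ be a prime power and $r\geq1$. There is a simple $\GF(q)$-regular
matroid $P_r$ of rank $r$ with $f(r)$ elements.
\end{prop}

\begin{proof}
Let $\K$ be a proper extension field of $\GF(q)$, and choose
$\omega\in\K\setminus\GF(q)$. Consider the vector $(1,0,\ldots,0)\in\K^r$,
together with all the vectors
\[
(a+b\omega,\,v),
\]
where $a,b\in\GF(q)$ and $v\in\GF(q)^{r-1}$ is a nonzero vector whose last
nonzero entry is $1$. They span $\K^r$, no two of them are proportional, and
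their number is $1+q^2(q^{r-1}-1)/(q-1)=f(r)$.

Only the first coordinate involves $\omega$. So the determinant of any $r$ of
these vectors has the form $\alpha+\beta\omega$, where $\alpha,\beta\in\GF(q)$
do not depend on $\K$ or $\omega$. It vanishes if and only if
$\alpha=\beta=0$. Hence the vectors represent the same matroid $P_r$ for every
choice of $\K$ and $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:regular}]
A simple matroid that is representable over $\GF(q^2)$ and $\GF(q^3)$ is
nonnegative at $q^2$ and $q^3$, by Lemma~\ref{lem:product}(1). The upper bound
then follows from Theorem~\ref{thm:sign}. Every $\GF(q)$-regular matroid is
representable over these two fields, and Proposition~\ref{prop:sharp} provides
one that attains the bound.
\end{proof}

\begin{rem}
Neither hypothesis of Theorem~\ref{thm:sign} can be dropped. For a prime power
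$q$ and $r\geq3$, both $\PG(r-1,q^2)$ and $\PG(r-1,q^3)$ have more than $f(r)$
elements.
\end{rem}

\begin{example}
Let $q=2$ and $r=4$, so that $f(4)=29$. Suppose that a simple matroid of rank
$4$ with $30$ elements were representable over $\GF(4)$ and $\GF(8)$. At
$(1,4,8)$ we have $(h_1,h_2)=(13,125)$, and at $(1,4)$ we have
$(h_1,h_2,h_3)=(5,21,85)$. Since $s_1=3$ and $s_2=7$,
\begin{align*}
\sigma_1(30)&=125-\frac{60}{4}\cdot13+\frac{870}{12}=\frac52,\\
\sigma_2(30)&=85-\frac{60}{8}\cdot21+\frac{870}{56}\cdot5=\frac{145}{28}.
\end{align*}
Here $D_1=8$ and $D_2=32$, so Proposition~\ref{prop:key} would give
\[
1\leq\frac5{16}+\frac{145}{896}=\frac{425}{896},
\]
which is false. The matroid $P_4$ has $29$ elements.
\end{example}

\end{document}
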